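\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand*{\bar}{\overline}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The quintic supercongruence]{A short proof of the quintic supercongruence of Rodriguez-Villegas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodriguez-Villegas conjectured, and McCarthy proved, that a truncated hypergeometric series attached to Schoen's quintic threefold is congruent modulo $p^3$ to the $p$-th Fourier coefficient of a weight four newform of level $25$. We give a short proof for every prime $p\neq5$. It rests on a single rational function with only simple poles. One set of its residues gives the truncated series, and the other gives a character sum which counts the points on the quintic.
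\end{abstract}

\maketitle

\section{Introduction}
Supercongruences between hypergeometric sums and modular forms go back to work of Beukers on the Ap\'ery numbers \cite{B}. Rodriguez-Villegas \cite{R} conjectured fourteen of them modulo $p^3$, one for each hypergeometric family of Calabi-Yau threefolds. The first to be settled, by Kilbourn \cite{K}, has all four parameters equal to $\frac12$. This paper concerns the one belonging to the quintic.

With $(a)_m:=a(a+1)\dotsm(a+m-1)$, put
\begin{equation*}
u_m:=\frac{(\frac15)_m(\frac25)_m(\frac35)_m(\frac45)_m}{m!^4}=\frac{(5m)!}{5^{5m}\,m!^5}.
\end{equation*}
Write $\eta_d:=q^{d/24}\prod_{n\geq1}(1-q^{dn})$, and consider the weight four newform
\begin{equation*}
\sum_{n\geq1}c(n)q^n:=\eta_5^4\left(\eta_1^4+5\eta_1^3\eta_{25}+20\eta_1^2\eta_{25}^2+25\eta_1\eta_{25}^3+25\eta_{25}^4\right)=q+q^2+7q^3+\dotsb
\end{equation*}
on $\Gamma_0(25)$.

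\begin{theorem}[McCarthy \cite{Mc}]\label{thm_main}
For every prime $p\neq5$,
\begin{equation*}
{_4F_3}\left[\begin{array}{cccc}\frac15,&\frac25,&\frac35,&\frac45\\[2pt] &1,&1,&1\end{array}\Big|\;1\right]_{p-1}
:=\sum_{n=0}^{p-1}u_n\equiv c(p)\pmod{p^3}.
\end{equation*}
\end{theorem}

All fourteen cases were later proved by Long, Tu, Yui and Zudilin \cite{LTYZ}, whose work is the closest to ours. One of their methods uses Dwork's unit roots and applies to ordinary primes. The other, like McCarthy's, compares the truncated series with a character sum. In both papers the comparison is made by expanding the $p$-adic gamma function to second order and evaluating the resulting sums of its logarithmic derivatives. McCarthy does this through a case analysis and two binomial coefficient-harmonic sum identities, while \cite{LTYZ} uses residue sums of rational functions with multiple poles. The recent approaches through modular parametrisations \cite{Ch}, \cite{GLRT} treat other parameters and do not include the quintic.

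We also compare the series with a character sum, but we do so without taking any derivatives. Modulo $p^3$, the $n$-th terms of the two sums are the values of one function at $t=n$ and at $t=n/(1-p)$. We write down a rational function with simple poles at both sets of points, and the residue theorem then gives the comparison in one step. This choice of poles is the new ingredient. It removes the Taylor expansion of the $p$-adic gamma function and the harmonic sum identities, and the range of summation no longer has to be cut up according to the valuation of the terms. We also shorten the point count of \cite{Mc}. The results we quote without proof are textbook formulas for Gauss sums and the $p$-adic gamma function, and Schoen's modularity theorem for the quintic, which the earlier proofs also use.

Several ideas are borrowed. Partial fractions and residue sums are applied to supercongruences in \cite{Mc}, \cite{OSZ} and \cite{LTYZ}, and numerators of the shape of our polynomial $P$ occur in \cite{LTYZ}. The study of the quotients $u_m/u_{\lfloor m/p\rfloor}$ goes back to Dwork \cite{D}, and their relation to Gauss sums is known from \cite{Y} and \cite{COV}. Counting points on the quintic by Gauss sums follows Koblitz \cite{Ko1}; see also \cite{COV} and \cite{Mc}.

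Section 2 collects what we need on Gauss sums and $p$-adic numbers. Section 3 contains two exact identities, from which the congruence between the two sums is derived in Section 4. In Section 5 we count points and deduce Theorem \ref{thm_main}.

\section{Preliminaries}
Unless stated otherwise, $p\geq7$ is a prime. Characters take values in $\mathbb{C}_p$. We write $\varepsilon$ for the trivial character of $\Fp^*$, $\omega$ for the Teichm\"uller character, and $\bar\chi$ for $\chi^{-1}$. The group $C:=\{\gamma:\gamma^5=\varepsilon\}$ has order $5$ if $p\equiv1\pmod5$ and is trivial otherwise. Every $\gamma\in C$ satisfies $\gamma(-1)=1$.

\subsection{Gauss sums}
Fix a non-trivial additive character $\theta$ of $\Fp$ and let $G(\chi):=\sum_{x\neq0}\chi(x)\theta(x)$. The following formulas are standard \cite{BEW}:
\begin{gather}
\theta(x)=\frac1{p-1}\sum_\chi G(\chi)\bar\chi(x)\quad(x\neq0),\label{for_inv}\\
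G(\varepsilon)=-1,\qquad G(\chi)G(\bar\chi)=\chi(-1)\,p\quad(\chi\neq\varepsilon).\label{for_conj}
\end{gather}
For $p\equiv1\pmod5$ and any $\chi$ we also have the Hasse-Davenport product formula
\begin{equation}\label{for_HD}
\prod_{\gamma\in C}G(\bar{\chi\gamma})=p^2\,G(\bar\chi^5)\,\chi^5(5).
\end{equation}
The next lemma is a case of the finite field Barnes identity \cite{HP}. It also appears in \cite{Mc}.

\begin{lemma}\label{lem_Barnes}
Let $\beta_1,\beta_2,\gamma_1,\gamma_2\in C$ with $\beta_1\beta_2=\gamma_1\gamma_2$ and $\beta_2\notin\{\gamma_1,\gamma_2\}$. Then
\begin{equation*}
\sum_\chi G(\chi\beta_1)G(\chi\beta_2)G(\bar{\chi\gamma_1})G(\bar{\chi\gamma_2})=-p(p-1).
\end{equation*}
\end{lemma}

\begin{proof}
Write the Gauss sums with variables $x_1,x_2,y_1,y_2$. Summing over $\chi$ forces $x_1x_2=y_1y_2$, so that $(x_1,x_2,y_1,y_2)=(z,zab,za,zb)$, and leaves
\begin{equation*}
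(p-1)\sum_{a,b\neq0}(\beta_2\bar{\gamma_1})(a)\,(\beta_2\bar{\gamma_2})(b)\sum_{z\neq0}\theta\bigl(z(1+a)(1+b)\bigr).
\end{equation*}
Both multiplicative characters are non-trivial, so we may include $z=0$. The inner sum is then $p$ on the two lines $a=-1$ and $b=-1$, and $0$ elsewhere. The product of the characters sums to $0$ on each line and equals $1$ at their common point, so it sums to $-1$ on their union.
\end{proof}

\subsection{$p$-adic preliminaries}
Let $w(x):=(x+1)(x+2)\dotsm(x+p-1)$. We use Wolstenholme's congruence in the form
\begin{equation}\label{for_Wol}
w(x)\equiv(p-1)!\pmod{p^3}\qquad(x\in p\Zp).
\end{equation}
Indeed, $(x+i)(x+p-i)=i(p-i)+x(x+p)$ gives $w(x)/(p-1)!\equiv1-x(x+p)\sum_{i=1}^{(p-1)/2}i^{-2}$ modulo $p^3$, and the non-zero squares in $\Fp$ have sum $0$.

The $p$-adic gamma function is the continuous function on $\Zp$ with $\Gamma_p(m)=(-1)^m\prod_{0<j<m,\,p\nmid j}j$ for positive integers $m$ (see \cite{Ko2}). Let $m=pm'+m_0\geq0$ with $0\leq m_0\leq p-1$. The definition and the reflection formula $\Gamma_p(1+m)\Gamma_p(-m)=(-1)^{m_0+1}$ give
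\begin{equation}\label{for_fact}
\frac{m!}{m'!}=(-1)^{m_0+1}(-p)^{m'}\,\Gamma_p(1+m)=\frac{(-p)^{m'}}{\Gamma_p(-m)}.
\end{equation}

\begin{theorem}[Gross, Koblitz \cite{GK}]\label{thm_GK}
There is a $\pi\in\mathbb{C}_p$ with $\pi^{p-1}=-p$ such that $G(\bar\omega^j)=-\pi^j\,\Gamma_p\bigl(\frac j{p-1}\bigr)$ for $0\leq j\leq p-2$.
\end{theorem}

The gamma function is needed only for the following known consequence (compare \cite{Y}, \cite{COV}).

\begin{lemma}\label{lem_limit}
Let $1\leq n\leq p-2$, $\chi=\bar\omega^n$ and $m=n(1+p+\dots+p^r)$. Then, $p$-adically,
\begin{equation*}
\lim_{r\to\infty}\frac{u_m}{u_{\lfloor m/p\rfloor}}=\frac1p\,G(\chi)^5G(\bar\chi^5)\chi^5(-5).
\end{equation*}
\end{lemma}

\begin{proof}
Put $m':=\lfloor m/p\rfloor$, so that $m=pm'+n=m'+np^r$. Write $5n=k(p-1)+l$ with $k\geq0$ and $1\leq l\leq p-1$. Then $5m+k=p(5m'+k)+l$, and
\begin{equation*}
\frac{u_m}{u_{m'}}=5^{-5np^r}\left(\frac{m'!}{m!}\right)^5\frac{(5m+k)!}{(5m'+k)!}\,\prod_{i=1}^k\frac{5m'+i}{5m+i}.
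\end{equation*}
As $r\to\infty$, both $m$ and $m'$ tend to $-\frac n{p-1}$. Thus $5m+i$ and $5m'+i$ have the same non-zero limit $i-k-\frac l{p-1}$, and the last product tends to $1$. By (\ref{for_fact}) and $5^{p^r}\to\omega(5)$, the required limit is
\begin{equation*}
\chi^5(5)\,(-1)^{l+1}(-p)^k\,\Gamma_p\bigl(\tfrac n{p-1}\bigr)^5\,\Gamma_p\bigl(1-\tfrac l{p-1}\bigr).
\end{equation*}
On the other hand $\bar\chi^5=\bar\omega^{p-1-l}$, so $\chi^5(-1)=(-1)^l$ and, by Theorem \ref{thm_GK},
\begin{equation*}
G(\chi)^5G(\bar\chi^5)=(-p)^{k+1}\,\Gamma_p\bigl(\tfrac n{p-1}\bigr)^5\,\Gamma_p\bigl(1-\tfrac l{p-1}\bigr).\qedhere
\end{equation*}
\end{proof}

\section{Product and Partial Fraction Identities}
For $1\leq j\leq4$ let $b_j:=\lfloor jp/5\rfloor$. Then $b_j\geq1$ and $b_j+b_{5-j}=p-1$. Define
\begin{equation*}
h(t):=\prod_{j=1}^4\Bigl(1-\frac j{5t}\Bigr),\quad
L:=\prod_{j=1}^4\prod_{i=1}^{b_j}\Bigl(i-\frac{jp}5\Bigr),\quad
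P(t):=\frac1L\prod_{j=1}^4\prod_{i=1}^{b_j}\Bigl(t+i-\frac{jp}5\Bigr).
\end{equation*}
Thus $u_m=h(1)h(2)\dotsm h(m)$, the number $L$ is a $p$-adic unit, and $P\in\Zp[t]$ has degree $2p-2$ with $P(0)=1$.

\begin{lemma}\label{lem_prod}
For every integer $m\geq0$,
\begin{equation*}
\frac{u_m}{u_{\lfloor m/p\rfloor}}=P(m)\prod_{\substack{1\leq k\leq m\\ p\nmid k}}h(k/p).
\end{equation*}
\end{lemma}

\begin{proof}
The fractional parts $jp/5-b_j$ are $\frac15,\frac25,\frac35,\frac45$ in some order. Hence
\begin{equation*}
\frac{P(k)}{P(k-1)}=\prod_{j=1}^4\frac{k+b_j-jp/5}{k-jp/5}=\frac{h(k)}{h(k/p)}.
\end{equation*}
Multiplying over $1\leq k\leq m$ gives $u_m=P(m)\prod_{k=1}^mh(k/p)$. The factors with $p\mid k$ have product $u_{\lfloor m/p\rfloor}$.
\end{proof}

For $0\leq n\leq p-1$ we now set
\begin{equation*}
t_n:=\frac n{1-p},\qquad
W_n(t):=(p-1)!\prod_{\substack{0\leq k\leq p-1\\k\neq n}}\frac1{t-k},\qquad
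\Psi_n(t):=P(t)\,W_n(t)\,W_n\bigl((1-p)t\bigr).
\end{equation*}

\begin{lemma}\label{lem_res}
We have
\begin{equation*}
\sum_{n=0}^{p-1}\left(\frac{\Psi_n(t_n)}{1-p}-\Psi_n(n)\right)=\frac{p\,(p-1)!^2}{(1-p)^p\,L}.
\end{equation*}
\end{lemma}

\begin{proof}
Consider
\begin{equation*}
R(t):=\frac{p\,(p-1)!^2\;t\,P(t)}{\prod_{k=0}^{p-1}(t-k)\bigl((1-p)t-k\bigr)}.
\end{equation*}
Its poles lie in the sets $\{n,t_n\}$ for $0\leq n\leq p-1$, which are pairwise disjoint. For each $n$,
\begin{equation*}
R(t)=\Psi_n(t)\left(\frac1{(1-p)t-n}-\frac1{t-n}\right),
\end{equation*}
and $\Psi_n$ is regular on $\{n,t_n\}$. So the $n$-th summand in the lemma is the sum of the residues of $R$ on $\{n,t_n\}$; this includes $n=0$, where the two points coincide. The numerator and denominator of $R$ have degrees $2p-1$ and $2p$. The sum of all its finite residues is therefore the ratio of their leading coefficients.
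\end{proof}

\section{The Main Congruence}
Let $s(p):=1$ if $p\equiv\pm1\pmod5$ and $s(p):=-1$ if $p\equiv\pm2\pmod5$, and define
\begin{equation}\label{for_H}
H_p:=\frac1{1-p}\Biggl[1+\frac1p\sum_{\chi\neq\varepsilon}G(\chi)^5G(\bar\chi^5)\chi^5(-5)\Biggr].
\end{equation}

\begin{theorem}\label{thm_cong}
For every prime $p\geq7$,
\begin{equation*}
H_p\equiv\sum_{n=0}^{p-1}u_n+s(p)\,p\pmod{p^3}.
\end{equation*}
\end{theorem}

\begin{proof}
We show that this is Lemma \ref{lem_res} read modulo $p^3$. For $0\leq n\leq p-1$ and $t\in n+p\Zp$ put
\begin{equation*}
\Phi_n(t):=P(t)\prod_{i=1}^nh(z_i/p),\qquad\text{where } z_i:=t-n+i.
\end{equation*}
Each $z_i\equiv i\pmod p$ is a unit, so $\Phi_n$ is continuous and takes values in $\Zp$. Note that $t_n\in n+p\Zp$.

We first express both sums through the $\Phi_n$. Lemma \ref{lem_prod} gives $u_n=\Phi_n(n)$. More generally, if $m\geq0$ and $m\equiv n\pmod p$, it shows that $u_m/u_{\lfloor m/p\rfloor}$ is $\Phi_n(m)$ times a product of complete blocks
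\begin{equation*}
\prod_{i=1}^{p-1}h\Bigl(\frac{x+i}p\Bigr)=\prod_{j=1}^4\frac{w(x-jp/5)}{w(x)},\qquad x\in p\mathbb{Z}.
\end{equation*}
Each block is $1$ modulo $p^3$ by (\ref{for_Wol}). Letting $m\to t_n$ as in Lemma \ref{lem_limit}, we see that for $1\leq n\leq p-2$ the character $\bar\omega^n$ contributes $\Phi_n(t_n)$ modulo $p^3$ to the bracket in (\ref{for_H}). Also $\Phi_0(t_0)=1$. Finally $\Phi_{p-1}(t_{p-1})\in p^4\Zp$, because $t_{p-1}=-1$ and the four factors of $P(-1)$ with $i=1$ are divisible by $p$. Therefore
\begin{equation}\label{for_diff}
H_p-\sum_{n=0}^{p-1}u_n\equiv\sum_{n=0}^{p-1}\left(\frac{\Phi_n(t_n)}{1-p}-\Phi_n(n)\right)\pmod{p^3}.
\end{equation}

Next we replace $\Phi_n$ by $\Psi_n$. Comparing linear factors shows that
\begin{equation*}
W_n(t)=\frac{(p-1)!}{w(t-n-p)}\prod_{i=1}^n\Bigl(1-\frac p{z_i}\Bigr).
\end{equation*}
So for $t\in n+p\Zp$, (\ref{for_Wol}) gives
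\begin{equation*}
\Psi_n(t)\equiv P(t)\prod_{i=1}^n\Bigl(1-\frac p{z_i}\Bigr)\Bigl(1-\frac p{z_i-pt}\Bigr)\pmod{p^3}.
\end{equation*}
Since $z_i\equiv i$ and $t\equiv n$ modulo $p$, the $i$-th factors of $\Phi_n$ and of this product satisfy, modulo $p^3$,
\begin{equation*}
h(z_i/p)\equiv1-\frac{2p}{z_i}+\frac{7p^2}{5i^2},\qquad
\Bigl(1-\frac p{z_i}\Bigr)\Bigl(1-\frac p{z_i-pt}\Bigr)\equiv1-\frac{2p}{z_i}+\frac{(1-n)p^2}{i^2}.
\end{equation*}
Hence
\begin{equation*}
\Phi_n(t)-\Psi_n(t)\equiv p^2P(n)\sum_{i=1}^n\frac{n+\frac25}{i^2}\pmod{p^3}.
\end{equation*}
All that matters is that the right side lies in $p^2\Zp$ and does not depend on $t$. As $\frac1{1-p}\equiv1\pmod p$, it cancels from the $n$-th summand in (\ref{for_diff}). We may thus apply Lemma \ref{lem_res}, and with $(1-p)^p\equiv1\pmod{p^2}$ we obtain
\begin{equation*}
H_p-\sum_{n=0}^{p-1}u_n\equiv\frac{p\,(p-1)!^2}{L}\pmod{p^3}.
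\end{equation*}

To evaluate $L$, substitute $i\mapsto p-i$ in its factors with $j=3,4$. By (\ref{for_Wol}),
\begin{equation*}
L=(-1)^{b_1+b_2}\,w(-p/5)\,w(-2p/5)\equiv(-1)^{b_1+b_2}(p-1)!^2\pmod{p^3}.
\end{equation*}
The integer $b_1+b_2$ is even for $p\equiv1,9\pmod{10}$ and odd for $p\equiv3,7\pmod{10}$, so the sign is $s(p)$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}
We have $u_0=1$, $u_1=24/625$ and $u_2=113400/5^{10}$. Hence $u_0+u_1\equiv1=c(2)\pmod8$ and $u_0+u_1+u_2\equiv1+6+0=c(3)\pmod{27}$, which settles $p=2$ and $p=3$.

For $p\geq7$ let $N_p$ be the number of zeros in $\mathbb{P}^4(\Fp)$ of
\begin{equation*}
F(x):=x_0^5+x_1^5+x_2^5+x_3^5+x_4^5-5x_0x_1x_2x_3x_4.
\end{equation*}
The modular form enters through Schoen's theorem \cite{S}, which in the form recorded in \cite[p.~32]{Me} states that
\begin{equation}\label{for_Schoen}
c(p)+N_p=
\begin{cases}
p^3+25p^2-100p+1&\text{if }p\equiv1\pmod5,\\
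p^3+p^2+1&\text{if }p\equiv4\pmod5,\\
p^3+p^2+2p+1&\text{if }p\equiv2,3\pmod5.
\end{cases}
\end{equation}

\begin{theorem}\label{thm_count}
For every prime $p\geq7$,
\begin{equation*}
N_p=p^3+p^2+p+1-H_p+
\begin{cases}
24p^2-100p&\text{if }p\equiv1\pmod5,\\
0&\text{otherwise.}
\end{cases}
\end{equation*}
\end{theorem}

Together with (\ref{for_Schoen}) this gives $c(p)=H_p-s(p)\,p$, and Theorem \ref{thm_main} then follows from Theorem \ref{thm_cong}. So only the point count remains.

\begin{proof}[Proof of Theorem \ref{thm_count}]
As $F$ has $1+(p-1)N_p$ zeros in $\Fp^5$,
\begin{equation*}
E:=\sum_{z\neq0}\sum_{x\in\Fp^5}\theta\bigl(zF(x)\bigr)=p(p-1)\bigl(N_p-p^3-p^2-p-1\bigr).
\end{equation*}
Call a tuple of characters $\boldsymbol\chi=(\chi_0,\dots,\chi_4)$ \emph{admissible} if $\psi:=\chi_0\dotsm\chi_4$ equals $\chi_i^5$ for every $i$, and in that case put
\begin{equation*}
T(\boldsymbol\chi):=G(\chi_0)\dotsm G(\chi_4)\,G(\bar\psi)\,\psi(-5).
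\end{equation*}
Apply (\ref{for_inv}) to each of the six monomials of $zF(x)$ and sum over $z$ and $x$. By orthogonality, the terms of $E$ with $x_0\dotsm x_4\neq0$ add up to the sum of $T(\boldsymbol\chi)$ over all admissible tuples.

The other terms of $E$ add up to $\sum_{z\neq0}\bigl((1+\sigma(z))^5-\sigma(z)^5\bigr)$, where
\begin{equation*}
\sigma(z):=\sum_{y\neq0}\theta(zy^5)=\sum_{\gamma\in C}G(\gamma)\bar\gamma(z).
\end{equation*}
Adding $1$ to $\sigma(z)$ deletes the term $\gamma=\varepsilon$. This part of $E$ is therefore $-(p-1)\sum G(\chi_0)\dotsm G(\chi_4)$, taken over the tuples in $C^5$ which have product $\varepsilon$ and contain $\varepsilon$. These are exactly the admissible tuples containing $\varepsilon$, and for them $T(\boldsymbol\chi)=-G(\chi_0)\dotsm G(\chi_4)$. Thus
\begin{equation}\label{for_E}
E=\sum_{\boldsymbol\chi\text{ admissible}}p^{\delta}\,T(\boldsymbol\chi),
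\end{equation}
where $\delta=1$ if $\boldsymbol\chi$ contains $\varepsilon$ and $\delta=0$ otherwise. By (\ref{for_H}), the constant tuples $(\chi,\dots,\chi)$ contribute $-p(p-1)H_p$. If $p\not\equiv1\pmod5$ there are no other admissible tuples, and we are done.

Let $p\equiv1\pmod5$. Each non-constant admissible tuple is uniquely of the form $(\chi\alpha_0,\dots,\chi\alpha_4)$, where $\chi$ is any character and $\boldsymbol\alpha$ is one of the $124$ non-constant tuples in $C^5$ with $\alpha_0=\varepsilon$ and $\alpha_0\dotsm\alpha_4=\varepsilon$. Fix $\boldsymbol\alpha$ and let $A\subseteq C$ be its set of entries. By (\ref{for_HD}) and (\ref{for_conj}),
\begin{gather*}
T(\boldsymbol\chi)=\frac{\chi(-1)}{p^2}\prod_{i=0}^4G(\chi\alpha_i)\prod_{\gamma\in C}G(\bar{\chi\gamma}),\\
p^\delta\prod_{\gamma\in A}G(\chi\gamma)G(\bar{\chi\gamma})=\bigl(\chi(-1)\,p\bigr)^{|A|}.
\end{gather*}
The second formula holds for every $\chi$, since $p^\delta$ supplies the factor $p$ that is missing when some $\chi\gamma$ is trivial.

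If $|A|$ were $2$ or $4$, then $\alpha_0\dotsm\alpha_4$ would equal $(\beta\bar\gamma)^k$ with $\beta\neq\gamma$ in $C$ and $1\leq k\leq4$, which is not $\varepsilon$. So $|A|=5$ for $4!=24$ of the tuples $\boldsymbol\alpha$, and $|A|=3$ for the other $100$.

If $|A|=5$, the two formulas give $p^\delta T(\boldsymbol\chi)=p^3$, and the sum over $\chi$ is $p^3(p-1)$. If $|A|=3$, write $C\setminus A=\{\gamma_1,\gamma_2\}$, and let $\beta_1,\beta_2\in A$ be the entries of $\boldsymbol\alpha$ left after one copy of each element of $A$ is removed. Then
\begin{equation*}
p^\delta\,T(\boldsymbol\chi)=p\,G(\chi\beta_1)G(\chi\beta_2)G(\bar{\chi\gamma_1})G(\bar{\chi\gamma_2}).
\end{equation*}
Here $\beta_1\beta_2=\gamma_1\gamma_2$, because the entries of $\boldsymbol\alpha$ and the elements of $C$ both have product $\varepsilon$. By Lemma \ref{lem_Barnes} the sum over $\chi$ is $-p^2(p-1)$. Altogether (\ref{for_E}) becomes
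\begin{equation*}
E=p(p-1)\bigl(-H_p+24p^2-100p\bigr).\qedhere
\end{equation*}
\end{proof}

\end{document}
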